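\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theomain}{Theorem}
\newtheorem{propmain}[theomain]{Proposition}
\renewcommand{\thetheomain}{\Alph{theomain}}
\renewcommand{\thepropmain}{\Alph{theomain}}

\newcommand{\mdim}{\operatorname{mdim}_M}
\newcommand{\udimM}{\operatorname{dim}^+_M}
\newcommand{\inte}{\operatorname{int}}

\title{Short proofs in rough dynamics: horseshoes of zipper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zipper maps are self-affine maps of the interval. Kloeckner and Mihalache
proved that, in two ranges of parameters, hypersensitive zipper maps have
horseshoes of all orders. We give a short proof of this theorem, by counting
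how many times the graph crosses a horizontal line and locating one suitable
fixed point. The proof covers more parameters than the original one, and a
brief additional argument reaches almost every hypersensitive parameter.

We also give a short proof of their theorem that every continuous interval map
has zero metric mean dimension for some metric of Minkowski dimension one.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lipschitz map of the interval has finite entropy, but a map that is only
H\"older can be far more chaotic. Kloeckner and Mihalache \cite{KM} explored
this regime through an explicit family, the zipper maps. Most of the work in
their article goes into two theorems: the main one, which produces horseshoes,
and a vanishing theorem for metric mean dimension. Our purpose is to show that
each has a self-contained proof of about one page.

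\subsection{Zipper maps}

Fix $p=\big((x_1,y_1),(x_2,y_2)\big)$ with $0<x_1<x_2<1$ and $0<y_2<y_1<1$,
and consider the affine bijections of $\mathbb{R}$
\begin{align*}
H_0(x) &= x_1x, & H_1(x) &= x_1+(x_2-x_1)x, & H_2(x) &= x_2+(1-x_2)x,\\
V_0(y) &= y_1y, & V_1(y) &= y_1-(y_1-y_2)y, & V_2(y) &= y_2+(1-y_2)y.
\end{align*}
All of them are increasing except $V_1$. By the contraction principle, exactly
one continuous map $T:[0,1]\to[0,1]$ fixes $0$ and $1$ and satisfies
\begin{equation}\label{e:def}
T\circ H_i=V_i\circ T \quad\text{on } [0,1],\qquad i=0,1,2.
\end{equation}
This is the \emph{zipper map} $Z_p$; in \cite{KM} these functions are traced
back to Bruneau. The map and its parameter are called \emph{hypersensitive}
when the three slopes
\[\lambda_0=\frac{y_1}{x_1},\qquad \lambda_1=\frac{y_1-y_2}{x_2-x_1},\qquad
\lambda_2=\frac{1-y_2}{1-x_2}\]
have minimum $\lambda_{\min}>1$.

\subsection{Main results}

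A \emph{horseshoe of order $k$} is a family of $k$ non-degenerate compact
intervals with pairwise disjoint interiors, such that the image of each of
them contains all of them.

\begin{theomain}\label{t:horseshoes}
A hypersensitive zipper map $T=Z_p$ has horseshoes of all orders in each of
the following cases:
\begin{enumerate}
\item\label{i:slopes} $\lambda_0=\lambda_2$;
\item\label{i:overlap} $y_1^2>y_2$ or $y_1>(2-y_2)y_2$.
\end{enumerate}
\end{theomain}

This contains the main theorem of \cite{KM}. There one assumes either the
symmetry $x_1+x_2=y_1+y_2=1$, which implies case~\ref{i:slopes}, or
\emph{both} inequalities of case~\ref{i:overlap}. The corollaries drawn in
\cite{KM}, on realizing orders and embedding finite systems, use only the
horseshoes and thus extend to the new parameters.

We know of no other proof than that of \cite[Section 3]{KM}. From it we keep
the idea of zooming in until the diagonal looks horizontal, and of doing so
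along words made of a $1$ followed by $0$'s and $2$'s. That proof then has two
quantitative parts: a transfer operator is iterated to get covering estimates
that are uniform in the height, and the zoomed diagonal is steered so as to
stay away from the top and bottom of the square. We need no such estimate. The
first part is replaced by an inequality $M\ge 3M$ for the least number of
crossings of a horizontal line, and the second by following a sign change of
$T(x)-x$ down to a fixed point.

The covering step in the proof of $M\ge3M$ is borrowed from expansions in
non-integer bases. When $y_1=1-y_2=1/q$, case~\ref{i:overlap} says that $q$ is
less than the golden ratio, and this step is the classical argument for the
theorem of Erd\H{o}s, Jo\'o and Komornik \cite{EJK} that interior points then
have many expansions. With the two bases $1/y_1$ and $1/(1-y_2)$, our
inequalities match the lower bound for the generalized golden ratio in
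\cite[Theorem 2.1]{KSZ}. Such expansions were used by Baker and Bender
\cite{BB} to study the level sets of Okamoto's functions, which are particular
zipper maps.

Kloeckner and Mihalache ask for the exact set of parameters with horseshoes of
all orders. As a by-product, we determine it up to a null set in the
hypersensitive range.

\begin{propmain}\label{p:ae}
For Lebesgue-almost every hypersensitive $p$, the map $Z_p$ has horseshoes of
all orders.
\end{propmain}

We turn to the vanishing theorem. Given a continuous $T:[0,1]\to[0,1]$ and a
metric $d$ inducing the usual topology, let $N(d,T,\varepsilon,n)$ be the
largest size of a set in which any two distinct points $x,y$ satisfy
$d(T^jx,T^jy)\ge\varepsilon$ for some $0\le j<n$. The entropy at scale
$\varepsilon$ and the metric mean dimension of Lindenstrauss and Weiss
\cite{LW} are
\[S(d,T,\varepsilon)=\limsup_{n\to\infty}\frac{\log_2N(d,T,\varepsilon,n)}{n},
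\qquad
\mdim(T,d)=\liminf_{\varepsilon\to0}
\frac{S(d,T,\varepsilon)}{\log_2\frac1\varepsilon}.\]

\begin{theomain}\label{t:vanishing}
Let $T:[0,1]\to[0,1]$ be continuous. For some homeomorphism $h$ of $[0,1]$,
the metric $d(x,y)=\lvert h(x)-h(y)\rvert$ satisfies
\[S(d,T,\varepsilon)\le 2+\sqrt{1+\log_2\tfrac1\varepsilon}
\qquad\forall\varepsilon\in(0,1).\]
In particular $\mdim(T,d)=0$, even with $\limsup$ in place of $\liminf$, and
the upper Minkowski dimension $\udimM([0,1],d)$ equals $1$.
\end{theomain}

The last sentence is what is proved in \cite[Section 5]{KM}. The form of the
metric comes from there, as does the idea of cutting intervals into very
unequal pieces and using that a tiny piece stays tiny for a long time. That
proof builds all scales first, then counts orbits by sorting intervals
according to size and decomposing the resulting sequences of sizes into
blocks. We add one scale at a time, so that only two sizes are ever compared.

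Metrics realizing the mean dimension are known to exist under the marker
property \cite{LT}, which excludes fixed points, and more generally when mean
dimension equals dynamical dimension \cite{GPW}, which fails for the identity
of $[0,1]$. Burguet and Shi \cite[Appendix A]{BS} obtain a metric of zero
metric mean dimension on inverse limits of finite entropy systems, and apply
this to finite-dimensional systems through theorems of Shub--Weiss and
Lindenstrauss; their statement does not control the Minkowski dimension. We
use none of these results.

\subsection{Further directions}

We do not know whether \emph{every} hypersensitive zipper map has horseshoes
of all orders. For the method below, the obstacle is that when $y_1-y_2$ is
small, some horizontal lines cross the graph only once.

\section{Elementary facts on zipper maps}

In this section and the next, $T=Z_p$ is hypersensitive.

\subsection{Notation}

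For a word $\omega=i_1\dots i_n$ on $\{0,1,2\}$, of length
$\lvert\omega\rvert=n$, write $H_\omega=H_{i_1}\circ\dots\circ H_{i_n}$ and
$V_\omega=V_{i_1}\circ\dots\circ V_{i_n}$, then $I_\omega=H_\omega([0,1])$ and
$J_\omega=V_\omega([0,1])$. The intervals $I_{\omega0},I_{\omega1},I_{\omega2}$
tile $I_\omega$ from left to right. From \eqref{e:def} and the definition of
the slopes,
\begin{equation}\label{e:basic}
T\circ H_\omega=V_\omega\circ T,\qquad T(I_\omega)=J_\omega,\qquad
\lvert V_\omega^{-1}(I_\omega)\rvert
=\frac{\lvert I_\omega\rvert}{\lvert J_\omega\rvert}
\le\lambda_{\min}^{-\lvert\omega\rvert},
\end{equation}
where $\lvert A\rvert$ is the length of an interval $A$.

\subsection{Crossings}

Say that a compact interval $A\subset[0,1]$ \emph{crosses} $y\in\mathbb{R}$
when $T(A)$ is a neighborhood of $y$ in $\mathbb{R}$. Let
$m(y)\in\{0,1,\dots,\infty\}$ be the supremum of the sizes of families of
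intervals that cross $y$ and have pairwise disjoint interiors. Since $T$ is
onto, $m\ge1$ on $(0,1)$.

If $A$ crosses $V_i^{-1}(y)$, then $H_i(A)\subset I_i$ crosses $y$ by
\eqref{e:def}. As $I_0,I_1,I_2$ have disjoint interiors, we get
\begin{equation}\label{e:m}
m(y)\ge m(V_0^{-1}y)+m(V_1^{-1}y)+m(V_2^{-1}y).
\end{equation}
Note that when $y\in(y_2,y_1)$, all three points $V_i^{-1}y$ lie in $(0,1)$.

\section{Horseshoes of every order}

Both cases of Theorem \ref{t:horseshoes} rest on the following criterion.

\begin{lemm}\label{l:zoom}
Let $c$ be a point and $(\omega_n)$ be words such that $c\in I_{\omega_n}$,
$\lvert\omega_n\rvert\to\infty$ and $V_{\omega_n}^{-1}(c)\to y$. If
$m(y)=\infty$, then $T$ has horseshoes of all orders.
\end{lemm}

\begin{proof}
Take $A_1,\dots,A_k$ crossing $y$, with disjoint interiors, so that
$W=\bigcap_iT(A_i)$ is a neighborhood of $y$. The interval
$V_{\omega_n}^{-1}(I_{\omega_n})$ contains $V_{\omega_n}^{-1}(c)$ and its
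length goes to $0$ by \eqref{e:basic}, hence it lies in $W$ for some large
$n$. With $\omega=\omega_n$, for all $i,j$,
\[T(H_\omega(A_i))=V_\omega(T(A_i))\supset V_\omega(W)\supset I_\omega
\supset H_\omega(A_j).\]
The intervals $H_\omega(A_i)$ thus form a horseshoe of order $k$.
\end{proof}

\subsection{Equal outer slopes}

\begin{proof}[Proof of Theorem \ref{t:horseshoes} in case \ref{i:slopes}]
The fixed points of $H_1$ and $V_1$ are
\[\frac{x_1}{x_1+(1-x_2)} \quad\text{and}\quad \frac{y_1}{y_1+(1-y_2)}.\]
When $\lambda_0=\lambda_2$ they are the same point $c\in(0,1)$, and
$c=V_1(c)\in(y_2,y_1)$. Then \eqref{e:m} gives $m(c)\ge 1+m(c)+1$, so
$m(c)=\infty$. Apply Lemma \ref{l:zoom} with $y=c$ and $\omega_n=1^n$, the
letter $1$ repeated $n$ times.
\end{proof}

\subsection{Large overlap}

We first check that every interior height can serve as $y$.

\begin{lemm}\label{l:levels}
In case \ref{i:overlap}, $m(y)=\infty$ for all $y\in(0,1)$.
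\end{lemm}

\begin{proof}
Let $M\in\{1,2,\dots,\infty\}$ be the minimum of $m$ on $(0,1)$. By
\eqref{e:m}, the set $U=\{m\ge3M\}$ contains $(y_2,y_1)$ and is mapped into
itself by $V_0$ and by $V_2$. These two maps contract toward $0$ and $1$
respectively.

If $y_1^2>y_2$, that is $V_0(y_1)>y_2$, the successive images of $(y_2,y_1)$
under $V_0$ overlap, so $U\supset(0,y_1)$. Since $V_2(0)<y_1$, the successive
images of $(0,y_1)$ under $V_2$ overlap too, so $U\supset(0,1)$. If instead
$y_1>(2-y_2)y_2=V_2(y_2)$, using $V_2$ and then $V_0$ gives in the same way
$U\supset(y_2,1)$ and then $U\supset(0,1)$. Either way $M\ge3M$, so
$M=\infty$.
\end{proof}

It remains to find a point $c$ whose zoomed heights do not escape to $0$
or~$1$. This step works for all hypersensitive parameters.

\begin{lemm}\label{l:fixed}
There is a fixed point $c$ of $T$ that lies in $I_{\omega02}$ for infinitely
many words $\omega$, all starting with $1$.
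\end{lemm}

\begin{proof}
Set $f(x)=T(x)-x$. Call a word $\omega$ \emph{descending} if it is a $1$
followed by letters in $\{0,2\}$, and $f$ is positive at the left end of
$I_\omega$ and negative at its right end. The word $1$ is descending, because
$\lambda_0,\lambda_2>1$ means $y_1>x_1$ and $y_2<x_2$.

Let $\omega$ be descending and write $I_{\omega1}=[a,b]$. The word $\omega1$
has two letters $1$, so $V_{\omega1}$ is increasing and
\[f(b)-f(a)=\lvert J_{\omega1}\rvert-\lvert I_{\omega1}\rvert>0.\]
Hence $f(a)<0$ or $f(b)>0$, that is, $\omega0$ or $\omega2$ is descending.

We obtain an infinite sequence of letters all of whose prefixes are
descending. The corresponding intervals shrink to a point $c$, and $f(c)=0$ by
continuity. If the sequence were eventually constant, $c$ would be an end of
one of these intervals, where $f\neq0$. So the sequence contains $02$
infinitely often.
\end{proof}

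\begin{proof}[Proof of Theorem \ref{t:horseshoes} in case \ref{i:overlap}]
For the point and the words of Lemma \ref{l:fixed} we have
$c=T(c)\in J_{\omega02}$, so
\[V_\omega^{-1}(c)\in J_{02}=[y_1y_2,\,y_1]\subset(0,1).\]
Along a sequence of these words with lengths going to infinity,
$V_\omega^{-1}(c)$ therefore converges to some $y\in(0,1)$. Lemmas
\ref{l:levels} and \ref{l:zoom} conclude.
\end{proof}

\subsection{Almost every parameter}

Theorem \ref{t:horseshoes} is now proved, and this subsection is only a
complement. In general we do not know that $m(y)=\infty$ at the limit height,
but we can move that height by moving the parameter.

\begin{proof}[Proof of Proposition \ref{p:ae}]
Fix $k\ge1$. Let $G$ be the open set of hypersensitive parameters for which
some word $\omega$ satisfies $I_\omega\subset\inte J_{\omega1^j0}$ for all
$0\le j<k$. For such a parameter the intervals $I_{\omega1^j0}$ form a
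horseshoe of order $k$, so it suffices to prove that $G$ has full measure.

By Fubini's theorem we may freeze $y_1$, $y_2$ and $x_2-x_1$, and let $t=x_1$
run over the open interval where $p$ is hypersensitive. The maps $V_i$ do not
depend on $t$. The open set $O=\bigcap_{j<k}\inte J_{1^j0}$ contains the fixed
point of $V_1$, hence a compact interval $W$ of positive length. Put
$v=\max_i\lvert J_i\rvert<1$.

Fix $t_0$, take a long word $\omega$ given by Lemma \ref{l:fixed} for $t_0$,
and let $\phi(t)=H_\omega(0)$. For $x\in[0,1]$ and $i=0,1,2$, the derivative
$\partial_tH_i(x)$ is respectively $x$, $1$, $1-x$, while
$0<\partial_xH_i<v$. As $\omega$ starts with $1$, the chain rule gives
$1\le\phi'\le1/(1-v)$. At $t_0$ the intervals $I_\omega$ and $J_\omega$ meet,
so $\phi(t_0)$ is within $r=2\lvert J_\omega\rvert$ of every point of
$J_\omega$. Thus $\phi^{-1}(V_\omega(W))$ is a subinterval of $[t_0-r,t_0+r]$
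of length at least $(1-v)\lvert W\rvert r/2$.

For $t$ in this subinterval, $V_\omega^{-1}(I_\omega)$ meets $W$. Since
$\lambda_{\min}$ is bounded away from $1$ near $t_0$, \eqref{e:basic} shows
that $V_\omega^{-1}(I_\omega)\subset O$ for all these $t$ once $\omega$ is
long enough, and the corresponding parameters are in $G$. As $r$ is
arbitrarily small, no $t_0$ is a density point of the complement of $G$.
Lebesgue's density theorem concludes.
\end{proof}

\section{Vanishing of metric mean dimension on the interval}

In this section $T:[0,1]\to[0,1]$ is any continuous map. We build nested
partitions whose number of atoms doubles at each step while their entropy
hardly grows, and then declare them to be the dyadic partitions.

\subsection{Two ways to refine a partition}

All our partitions consist of finitely many non-degenerate intervals $[a,b)$,
the last one being closed. Let $N_n(\xi)$ be the number of \emph{itineraries}
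of length $n$ of a partition $\xi$, that is, of sequences of atoms visited by
$x,Tx,\dots,T^{n-1}x$ for some $x$; we set $N_0(\xi)=1$. This sequence is
submultiplicative, so
\[g(\xi):=\lim_{n\to\infty}N_n(\xi)^{1/n}=\inf_{n\ge1}N_n(\xi)^{1/n}.\]
Cutting every atom at its midpoint multiplies $N_n$ by at most $2^n$, hence
$g$ by at most $2$. Cutting near an end is much cheaper. For small $\delta>0$,
let $\xi^\delta$ be obtained by cutting each atom $[a,b)$ into a \emph{short}
atom $[a,a+\delta)$ and a \emph{long} atom, the remainder.

\begin{lemm}\label{l:cut}
If $\gamma>\max(g(\xi),3)$, then $g(\xi^\delta)<\gamma$ for all small enough
$\delta$.
\end{lemm}

\begin{proof}
Let $\xi$ have $r$ atoms, all of length at least $2L>0$. Choose $\beta$ with
$\max(g(\xi),3)<\beta<\gamma$, then $C$ such that $N_j(\xi)\le C\beta^j$ for
all $j\ge0$, then $n\ge1$ such that $(n+1)rC\beta^n<\gamma^n$. By uniform
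continuity, for all small enough $\delta<L$ we have $\lvert T^i(A)\rvert<L$
for every short atom $A$ and every $i<n$. Such an interval $T^i(A)$ contains
no long atom. Since short and long atoms alternate, it meets at most three
atoms of $\xi^\delta$.

Sort the itineraries of length $n$ of $\xi^\delta$ by the time $j$ of their
first short atom. A long atom is determined by the atom of $\xi$ containing
it, so there are at most $N_j(\xi)$ choices before time $j$. There are $r$
choices at time $j$ and, given that one, at most three at each later time.
Adding the itineraries with no short atom,
\[N_n(\xi^\delta)\le N_n(\xi)+\sum_{j=0}^{n-1}N_j(\xi)\,r\,3^{n-1-j}
\le(n+1)rC\beta^n<\gamma^n,\]
and $g(\xi^\delta)\le N_n(\xi^\delta)^{1/n}<\gamma$.
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Theorem \ref{t:vanishing}]
Starting from $\xi_0=\{[0,1]\}$, we define partitions $\xi_k$ with $2^k$ atoms
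such that
\begin{equation}\label{e:growth}
g(\xi_k)<2^{2+\lfloor\sqrt k\rfloor}.
\end{equation}
If $k\ge1$ is a perfect square, cut the atoms of $\xi_{k-1}$ at their
midpoints; this at most doubles $g$, and the bound doubles too. Otherwise let
$\xi_k=\xi_{k-1}^\delta$, where Lemma \ref{l:cut} provides a $\delta$ that
preserves the bound.

The atoms of $\xi_k$ have length at most $2^{-\lfloor\sqrt k\rfloor}$, so the
endpoints of all atoms form a dense set. Send the $2^k+1$ endpoints of
$\xi_k$, in order, to the points $i2^{-k}$, $0\le i\le 2^k$. Since every atom
is cut in two at every step, these assignments are consistent. They define an
increasing bijection between dense subsets of $[0,1]$, which extends to a
homeomorphism $h$. The metric $d(x,y)=\lvert h(x)-h(y)\rvert$ induces the
usual topology and is isometric to the Euclidean one, so
$\udimM([0,1],d)=1$.

Given $\varepsilon\in(0,1)$, take $k$ with $2^{-k}<\varepsilon\le2^{1-k}$. The
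atoms of $\xi_k$ have $d$-diameter $2^{-k}$, so two points with the same
itinerary of length $n$ stay less than $\varepsilon$ apart during $n$ steps.
Thus $N(d,T,\varepsilon,n)\le N_n(\xi_k)$, and by \eqref{e:growth}
\[S(d,T,\varepsilon)\le\log_2g(\xi_k)\le2+\sqrt k
\le2+\sqrt{1+\log_2\tfrac1\varepsilon}.\qedhere\]
\end{proof}

The perfect squares can be replaced by any infinite set of positive integers.
By taking it sparse enough, one makes $S(d,T,\varepsilon)$ eventually smaller
than any prescribed function tending to infinity as $\varepsilon\to0$.

\begin{thebibliography}{GPW26}

\bibitem[BB23]{BB}
S.~Baker and G.~Bender.
On the cardinality and dimension of the slices of Okamoto's functions.
arXiv:2310.01902, 2023.

\bibitem[BS21]{BS}
D.~Burguet and R.~Shi.
Mean dimension of continuous cellular automata.
arXiv:2105.09708, 2021.

\bibitem[EJK90]{EJK}
P.~Erd\H{o}s, I.~Jo\'o and V.~Komornik.
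Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and
related problems.
\emph{Bull. Soc. Math. France}, 118:377--390, 1990.

\bibitem[GPW26]{GPW}
Y.~Gutman, G.~Pessil and X.~Wang.
Double variational principle for dynamical dimension.
arXiv:2612.03908, 2026.

\bibitem[KM22]{KM}
B.~R. Kloeckner and N.~Mihalache.
An invitation to rough dynamics: zipper maps.
arXiv:2210.13038, 2022.

\bibitem[KSZ22]{KSZ}
V.~Komornik, W.~Steiner and Y.~Zou.
Unique double base expansions.
arXiv:2209.02373, 2022.

\bibitem[LT19]{LT}
E.~Lindenstrauss and M.~Tsukamoto.
Double variational principle for mean dimension.
\emph{Geom. Funct. Anal.}, 29:1048--1109, 2019.

\bibitem[LW00]{LW}
E.~Lindenstrauss and B.~Weiss.
Mean topological dimension.
\emph{Israel J. Math.}, 115:1--24, 2000.

\end{thebibliography}

\end{document}
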